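\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\title{Undecidability of telescoping for\\
differential-difference equations in two variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}

\def\C{{\mathbf C}}
\def\D{{\mathbf D}}
\def\U{{\mathbf U}}
\def\Q{{\mathbf Q}}
\def\R{{\mathbf R}}
\def\Z{{\mathbf Z}}
\numberwithin{equation}{section}

\begin{document}

\maketitle

\begin{abstract}
We construct a single linear equation in two variables, of differential,
difference or mixed type, whose rational solutions simulate a universal
machine. It follows that exactness and the existence of telescopers are
undecidable for double integrals and double sums, even modulo a principal
ideal. The existence of rational, polynomial or power series solutions of one
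linear partial differential equation is undecidable in two variables, the least
possible number.
\end{abstract}

\section{Introduction}

We attach a linear equation in two variables to every Collatz-type iteration
and use it to study the decision problems of symbolic integration and summation.

Let $f(x,y)$ satisfy a linear partial differential equation $A\bullet f=0$ with
polynomial coefficients, let $g$ be a polynomial, and consider
\[
\iint g(x,y)f(x,y)\,dx\,dy .
\]
The integrand is a divergence, as a formal consequence of the equation, when
\[
g=\partial_xB_1+\partial_yB_2+B_3A
\]
for some operators $B_i$ with rational function coefficients. By integration by
parts, this happens exactly when the adjoint equation $A^*\bullet u=g$ has a
rational solution. When $f$ depends on a parameter $z$, one asks more generally
for a nonzero operator $T(z,\partial_z)$, called a telescoper, such that
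$T\bullet(gf)$ is a divergence. For sums, derivatives are replaced by differences.

Zeilberger \cite{Z} proved that holonomic ideals have telescopers, and the
integral of a holonomic module is computable by the work of Takayama and Oaku
(\cite{T}, \cite{OT}). Chyzak, Kauers and Salvy \cite{CKS} extended creative
telescoping to non-holonomic ideals and gave a sufficient condition for a
telescoper to exist. Existence criteria and summation in several variables are
among the open problems surveyed by Chen and Kauers \cite{CK}. For rational
summands, summability is now decidable in any number of variables \cite{CDFW}.

As for the adjoint equation, all rational solutions can be computed in one
variable \cite{Ab}, and Kauers and Schneider \cite{KS} bounded part of the
denominator for partial difference equations. Negative results are known when
there are many variables. They are due to Denef and Lipshitz \cite{DL} for power
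series solutions, to Abramov and Petkov\v sek \cite{AP} for polynomial solutions,
and to Paramonov \cite{Pa} for rational solutions. All three rest on Hilbert's
tenth problem, through operators $p(x_1\partial_1,\ldots,x_n\partial_n)$. They
therefore need as many variables as an undecidable Diophantine problem has
unknowns, which is nine in \cite{DL}. As far as we know, the case of two
variables has remained open.

We settle this case. Our main result, Theorem~\ref{th:main}, gives one fixed
equation $A\bullet f=0$ for which no algorithm can tell which polynomials $g$
make $gf$ a divergence, or give it a telescoper. It holds for double integrals,
for double sums and for sums of integrals. The second result,
Theorem~\ref{th:solutions}, brings the three theorems of \cite{DL}, \cite{AP} and
\cite{Pa} down to two variables. Both follow from the simulation
Theorem~\ref{th:simulation}, together with Conway's theorem on Collatz-type
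iterations (\cite{Co1}, \cite{Co2}). The idea of simulating a register machine by
a system of linear differential equations with boundary conditions comes from
the theory of word problems; see Kharlampovich and Sapir \cite{KhS}. The new
points here are that the system and its boundary conditions are replaced by a
single scalar equation, and that the poles of rational solutions are excluded.
Our ideals are not holonomic, and we make no claim about holonomic or
hypergeometric input, or about $q$-difference equations.

\section{Exactness and telescopers}

Each variable $v$ is declared to be continuous or discrete. If $v$ is
continuous, we put $\delta_v=\partial/\partial v$. If $v$ is discrete, $S_v$
denotes the shift $v\mapsto v+1$ and we put $\delta_v=S_v-1$. Up to symmetry
there are three cases for two variables:
\begin{itemize}
\item[(I)] $x$ and $y$ are continuous;
\item[(II)] $x$ is continuous and $y$ is discrete;
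\item[(III)] $x$ and $y$ are discrete.
\end{itemize}
Let $\D$ be the $\Q$-algebra of operators generated by $x,y,\delta_x,\delta_y$
and by $S_v^{-1}$ for the discrete variables $v$. Let $\U$ be the same algebra
with coefficients in $\Q(x,y)$. For a third variable $z$ of either kind, let
$\U_z$ be the corresponding algebra in $\delta_x,\delta_y,\delta_z$ with
coefficients in $\Q(x,y,z)$. The action on functions is written $\bullet$. The
adjoint $A\mapsto A^*$ is the anti-automorphism which fixes the coefficients and
sends $\partial/\partial v$ to $-\partial/\partial v$ and $S_v$ to $S_v^{-1}$.

\begin{definition}\rm
An element of $\U$ is {\it exact} modulo a left ideal $I$ if it lies in
$I+\delta_x\U+\delta_y\U$. Exactness in $\D$ is defined in the same way.
A {\it telescoper} of a left ideal $I\subset\U_z$ is a nonzero element of
$I+\delta_x\U_z+\delta_y\U_z$ which involves only the variable $z$ and its
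operators.
\end{definition}

\begin{lemma}\label{lem:adjoint}
Let $P\in\D$ and $0\ne g\in\Q[x,y]$.
\begin{enumerate}
\item[(1)] $g$ is exact modulo $\U P^*$ if and only if $g\in P\bullet\Q(x,y)$.
It is exact modulo $\D P^*$ if and only if $g\in P\bullet\Q[x,y]$.
\item[(2)] $\U_zP^*g^{-1}$ has a telescoper if and only if
$g\in P\bullet\Q(x,y)$.
\item[(3)] $1$ is a telescoper of $\U_zP^*g^{-1}+\U_z\delta_z$ if and only if
$g\in P\bullet\Q(x,y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\rho(A)=A^*\bullet1$. Writing the coefficients of $A$ on the right, we see
that $\rho$ induces an isomorphism $\U/(\delta_x\U+\delta_y\U)\simeq\Q(x,y)$
which is the identity on functions. Moreover $\rho(AP^*)=P\bullet\rho(A)$.
The same holds for $\D$ and $\Q[x,y]$, and (1) follows.

Let $\U'$ be the algebra in $\delta_x,\delta_y$ with coefficients in
$\Q(x,y,z)$. Then $\U_z=\bigoplus_j\U'\sigma^j$, where $\sigma=\delta_z$ if $z$
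is continuous and $\sigma=S_z$ if $z$ is discrete. The operator $\sigma$
commutes with $P^*$ and $g$. Multiply by $g$ on the right and apply (1) over the
constant field $\Q(z)$. We find that a nonzero $\sum_jt_j(z)\sigma^j$ is a
telescoper of $\U_zP^*g^{-1}$ if and only if every $t_jg$ lies in
$P\bullet\Q(x,y,z)$, that is, if and only if $g$ does. By specializing $z$ to a
suitable rational number, this is equivalent to $g\in P\bullet\Q(x,y)$. This
proves (2). The same argument with $\U_z=\U'\oplus\U_z\delta_z$ proves (3).
\end{proof}

\section{The equation of a Collatz map}

We use a notation which covers the three cases. Put $X=x$ if $x$ is continuous
and $X=xS_x^{-1}$ if $x$ is discrete, and define $Y$ from $y$ in the same way.
Put $\theta_x=X\delta_x$ and $\theta_y=Y\delta_y$. Let $v^{[n]}$ be $v^n/n!$ if
$v$ is continuous and $\binom vn$ if $v$ is discrete. In both cases
\[
\delta_x\bullet x^{[n]}=x^{[n-1]},\qquad
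X\bullet x^{[n]}=(n+1)x^{[n+1]},\qquad
\theta_x\bullet x^{[n]}=nx^{[n]},
\]
where $x^{[-1]}=0$, and $x^{[n]}$ vanishes at $x=0$ for $n>0$. The same is true
for $y$.

We write $u\in\C(x)[y]$ as $u=\sum_nu_n(x)y^{[n]}$. We also use infinite formal
sums of this form, on which $\delta_x$ and $\delta_y$ act termwise. The notation
$u\equiv u' \bmod Y^b$ means that $u_n=u'_n$ for all $n<b$.

\begin{definition}\rm
A {\it Collatz map} consists of an integer $N\ge1$, a subset
$R\subset\{0,\ldots,N-1\}$, and integers $a_r>N$ and $0\le c_r<a_r$ for
$r\in R$. It is the partial map
\[
\varphi(Nj+r)=a_rj+c_r\qquad(j\ge0,\ r\in R),
\]
undefined on the other residue classes. We say that $n$ {\it halts} if the
sequence $n,\varphi(n),\varphi^2(n),\ldots$ reaches a number at which $\varphi$
is undefined.
\end{definition}

Fix a Collatz map. Let $\mathcal Q$ be the set $\{N\}\cup\{a_r\mid r\in R\}$, and put
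\[
J=\sum_{q\in\mathcal Q}q,\qquad M=N+1,\qquad b=MJ,\qquad
L=\prod_{q\in\mathcal Q}\bigl(\delta_y^{Mq}-\delta_x\bigr).
\]
For $q\in\mathcal Q$, $0\le c<q$ and $0\le r<N$, put
\[
K_{q,c}=\sum_{\substack{j\ge0\\ qj+c<J}}
\frac{Y^{M(qj+c)}}{(M(qj+c))!}\,\delta_x^j,
\qquad
K_r=\begin{cases}K_{a_r,c_r}-K_{N,r}&(r\in R),\\ -K_{N,r}&(r\notin R).\end{cases}
\]
We next define
\[
\chi=\prod_{i=1}^{b-1}\Bigl(1-\frac{\theta_y}{i}\Bigr),\qquad
G=(2+\delta_x)^J,\qquad
Z=\begin{cases}
(1+\delta_y)^\mu&\text{in case (I)},\\
(S_y+S_y^{-1})^\mu&\text{in case (II)},\\
(S_x+S_y+S_x^{-1}S_y^{-1})^\mu&\text{in case (III)},
\end{cases}
\]
where $\mu$ is a large integer which will be fixed in the proof. Finally, put
\begin{equation}\label{eq:P}
Q_1=XY^bZ\delta_y^N,\qquad
Q_2=\sum_{r=0}^{N-1}K_r\,\chi\,\delta_y^rX^J,\qquad
Q=(Q_1+Q_2)G,\qquad P=LQ .
\end{equation}
The operator $Q_2$ does not depend on $\mu$. Each factor of $L$ carries a number
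from one coordinate axis to the other, dividing or multiplying it by $q$ on the
way. The image of $Q$ imposes the rule by which the number is reflected at the
two axes.

\begin{theorem}\label{th:simulation}
In each of the cases {\rm(I)--(III)}, for all large $\mu$, the operator
$P\in\D$ has the following properties.
\begin{enumerate}
\item[(1)] If $u\in\C(x,y)$ and $P\bullet u$ is a polynomial, then $u$ is a
polynomial.
\item[(2)] $P$ is injective on $\C(x,y)$.
\item[(3)] For $n\ge NJ$, the equation $P\bullet u=y^{[M(n-J)]}$ has a solution
in $\C(x,y)$ if and only if $n$ halts.
\end{enumerate}
\end{theorem}

We first prove (2) and (3) with $\C[x,y]$ in place of $\C(x,y)$. We then prove
(1), which completes the proof.

For $h\in\C(x)$, $q\in\mathcal Q$ and $0\le c<q$, the formal sum
\[
H_{q,c}(h)=\sum_{j\ge0}(\delta_x^j\bullet h)\,y^{[M(qj+c)]}
\]
is annihilated by $\delta_y^{Mq}-\delta_x$. Hence, for
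$h=(h_0,\ldots,h_{N-1})\in\C(x)^N$, the sum
\[
W(h)=\sum_{r\in R}H_{a_r,c_r}(h_r)-\sum_{r=0}^{N-1}H_{N,r}(h_r)
\]
satisfies $L\bullet W(h)=0$. It is a polynomial if all $h_r$ are.

The operator $L$ has constant coefficients and is monic of order $b$ in
$\delta_y$. So $L\bullet w=0$ expresses $w_{n+b}$ as a linear combination of the
$\delta_x^i\bullet w_{n'}$ with $n'<n+b$. We will use two consequences. A
solution $w$ is determined by $w_0,\ldots,w_{b-1}$. If these are polynomials,
then so are all $w_n$.

On $\C(x)[y]$ the operator $Z$ is the sum of an operator $Z_0$ in $x$ alone and
of terms which lower the degree in $y$. In the three cases, $Z_0$ equals $1$,
$2^\mu$ and $(S_x+1+S_x^{-1})^\mu$. Both $Z_0$ and $G$ are bijective on $\C[x]$,
since each is a nonzero constant plus an operator which lowers the degree.

\begin{lemma}\label{lem:Q}
Let $u\in\C(x)[y]$, and put $h_r=X^JG\bullet u_r$ for $0\le r<N$.
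\begin{enumerate}
\item[(1)] $Q\bullet u\equiv W(h)\bmod Y^b$.
\item[(2)] If $u$ has degree $d\ge N$ in $y$, then $Q\bullet u$ has degree at
most $d+b-N$ in $y$, and
\[
(Q\bullet u)_{d+b-N}=\frac{(d+b-N)!}{(d-N)!}\,XZ_0G\bullet u_d .
\]
\item[(3)] If $u\in\C[x,y]$, then $Q\bullet u$ vanishes at $x=0$.
\item[(4)] $Q$ maps $Y^N\bullet\C[x,y]$ bijectively onto $XY^b\bullet\C[x,y]$.
\end{enumerate}
\end{lemma}

\begin{proof}
The image of $Q_1$ is zero modulo $Y^b$. The operator $\chi$ fixes $y^{[0]}$,
kills $y^{[n]}$ for $0<n<b$, and multiplies each other $y^{[n]}$ by a constant.
Thus $\chi\delta_y^rX^JG\bullet u\equiv h_r\bmod Y^b$. The sum
$\sum_rK_r\bullet h_r$ consists of exactly those terms of $W(h)$ whose index is
less than $b$. This gives (1).

The powers of $Y$ in $K_r$ are at most $M(J-1)=b-N-1$. So only $Q_1$ contributes
in degree $d+b-N$, and (2) follows.

The operator $Q_1$ has the left factor $X$. In $Q_2$ the variable $x$ enters only
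through the operators $\delta_x^jX^J$ with $j<J$, which map $\C[x]$ into
$X\bullet\C[x]$. This gives (3).

The space $XY^b\bullet\C[x,y]$ consists of the polynomials which vanish at $x=0$
and are zero modulo $Y^b$. By (1) and (3), it contains the image of
$Y^N\bullet\C[x,y]$. The map $XZ_0G:\C[x]\to X\bullet\C[x]$ is bijective, so (4)
follows from (2) by induction on the degree in $y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:simulation} (polynomial solutions)]
Put $e_m=y^{[Mm]}$, and let $V$ be the span of the $e_m$ with $m\ge NJ$. Define
$\Phi e_m=e_{\varphi(m)}$ if $\varphi(m)$ is defined, and $\Phi e_m=0$ otherwise.
If $m=Nj+r\ge NJ$ and $r\in R$, then $j\ge J\ge N$ and
$\varphi(m)-m\ge j-r>0$. Hence $\Phi$ maps $V$ to itself and strictly raises
indices.

The assignment
\[
h\longmapsto f=\sum_{r=0}^{N-1}\sum_{j\ge0}(\delta_x^j\bullet h_r)(0)\,e_{Nj+r}
\]
is a bijection from $(X^J\bullet\C[x])^N$ onto $V$. By the definition of $W$,
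\begin{equation}\label{eq:trace}
W(h)\big|_{x=0}=\Phi f-f .
\end{equation}
For $n\ge NJ$ we also have $e_n\equiv0\bmod Y^b$ and
$L\bullet e_n=\delta_y^b\bullet e_n=y^{[M(n-J)]}$.

Suppose that $u\in\C[x,y]$ satisfies $P\bullet u=\varepsilon y^{[M(n-J)]}$, with
$\varepsilon=0$ or $1$. Take $h$ as in Lemma~\ref{lem:Q}, and let $f$ correspond
to $h$. Both $Q\bullet u-\varepsilon e_n$ and $W(h)$ are annihilated by $L$, and
they agree modulo $Y^b$. Therefore
\begin{equation}\label{eq:QW}
Q\bullet u=W(h)+\varepsilon e_n .
\end{equation}
Setting $x=0$ and using Lemma~\ref{lem:Q}(3) and (\ref{eq:trace}), we get
$f=\varepsilon e_n+\Phi f$. Since $\Phi$ raises indices, this forces
\[
f=\varepsilon(e_n+\Phi e_n+\Phi^2e_n+\cdots).
\]
If $\varepsilon=1$, then $n$ halts, because $f$ is a finite sum. If
$\varepsilon=0$, then $h=0$, so $u\in Y^N\bullet\C[x,y]$ and $Q\bullet u=0$.
Then $u=0$ by Lemma~\ref{lem:Q}(4).

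Conversely, suppose that $n$ halts. Let $h$ correspond to the finite sum
$f=\sum_i\Phi^ie_n$. Choose $u'_r\in\C[x]$ with $X^JG\bullet u'_r=h_r$, and put
$u'=\sum_{r<N}u'_ry^{[r]}$. The polynomial $W(h)+e_n-Q\bullet u'$ is zero modulo
$Y^b$ by Lemma~\ref{lem:Q}(1). It vanishes at $x=0$ by (\ref{eq:trace}) and
Lemma~\ref{lem:Q}(3). By Lemma~\ref{lem:Q}(4) it equals $Q\bullet u''$ for a
polynomial $u''$. Then $P\bullet(u'+u'')=L\bullet e_n=y^{[M(n-J)]}$.
\end{proof}

We turn to the exclusion of poles. A {\it pole} of $u\in\C(x,y)$ is an
irreducible factor $p$ of its denominator, taken up to a scalar. We use three
elementary facts. If $p$ involves a continuous variable $v$, then $\delta_v$
raises the order of the pole $p$ by exactly one. If $p$ involves a discrete
variable $v$, then the shifts $S_v^i\bullet p$ are pairwise distinct.
Differentiation creates no new poles.

\begin{lemma}\label{lem:one}
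Let $A$ be a nonzero operator in $x$ with constant coefficients, let
$0\le i\le J$, and let $f\in\C(x)$. If $X^iAG\bullet f$ is a polynomial, then so
is $f$.
\end{lemma}

\begin{proof}
Suppose that $f$ has a pole at $c$. If $x$ is continuous, then $AG\bullet f$ has
a pole of order greater than $J$ at $c$, and $x^i$ cannot cancel it.

If $x$ is discrete, then $G=(1+S_x)^J$. Consider the leftmost and the rightmost
pole of $f$ in $c+\Z$. They give rise to two poles of $S_x^{-i}AG\bullet f$ at
distance at least $J$. Since $X^i=x(x-1)\cdots(x-i+1)S_x^{-i}$, these two poles
cannot both be cancelled.
\end{proof}

In case (III) we need a rule to follow a pole through an operator
$A=\sum_{\gamma\in\Z^2}A_\gamma(x,y)S^\gamma$ with polynomial coefficients. It is
the corner argument used for denominator bounds (cf.\ \cite{KS}). The {\it
polygon} of $A$ is the convex hull of $\{\gamma\mid A_\gamma\ne0\}$. An
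irreducible $p$ either has trivial stabilizer in $\Z^2$, or is of the form
$\lambda(x,y)-c$ for an integral linear form $\lambda$. In both situations there
is a nonzero real linear form $\lambda$ whose kernel in $\Z^2$ is the stabilizer
of $p$. It orders the shifts of $p$ totally, by giving $S^\gamma\bullet p$ the
height $\lambda(\gamma)$. We may replace $\lambda$ by $-\lambda$.

\begin{lemma}\label{lem:corner}
Let $p$ be a pole of $u$, and let $p'$ be the highest shift of $p$ which is a
pole of $u$. Suppose that $\lambda$ attains its maximum on the polygon of $A$
only at the vertex $\gamma$. Then $S^\gamma\bullet p'$ is a pole of $A\bullet u$
or divides $A_\gamma$.
\end{lemma}

\begin{proof}
For $\beta\ne\gamma$ with $A_\beta\ne0$, all shifts of $p$ which are poles of
$S^\beta\bullet u$ are lower than $S^\gamma\bullet p'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:simulation} (absence of poles)]
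Let $u\in\C(x,y)$, and suppose that $P\bullet u$ is a polynomial.

\smallskip
{\it Step 1: $Q\bullet u$ is a polynomial.}
It suffices to show that a factor $\Lambda=\delta_y^\kappa-\delta_x$ of $L$ maps
every function $w$ with a pole $p$ to a function with a pole. Note that
$\kappa\ge2$.

Consider cases (I) and (II) first. If $p=x-c$, then $\delta_x$ raises the order
of $p$ and $\delta_y^\kappa$ does not. Suppose now that $p$ involves $y$. In case
(I), $\delta_y^\kappa$ raises its order by $\kappa$, and $\delta_x$ by at most
one. In case (II), let $i$ be maximal such that $S_y^i\bullet p$ is a pole of
$w$. Then $S_y^{i+\kappa}\bullet p$ is a pole of $\Lambda\bullet w$.

In case (III), the polygon of $\Lambda$ is a triangle. Its vertices are $(1,0)$,
$(0,\kappa)$, and either $(0,0)$ or $(0,1)$, according as $\kappa$ is even or
odd. A triangle has no parallel edges, so one of $\pm\lambda$ attains its maximum
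only at a vertex. The coefficients of $\Lambda$ are constants, and
Lemma~\ref{lem:corner} applies.

\smallskip
{\it Step 2: $w=G\bullet u$ lies in $\C(x)[y]$.}
We know that $(Q_1+Q_2)\bullet w$ is a polynomial. Suppose that $w$ has a pole
$p$ which involves $y$. We now fix $\mu$.

In case (I), take $\mu>b+\operatorname{ord}Q_2$. Then $Q_1$ raises the order of
$p$ by at least $\mu+N-b$, which is more than $Q_2$ can. This is a contradiction.

In cases (II) and (III), write $Y^b=\omega(y)S_y^{-b}$ with
$\omega(y)=y(y-1)\cdots(y-b+1)$. In case (II), the extreme powers of $S_y$ in
$Q_1$ have exponents $\mu+N-b$ and $-\mu-b$, and their coefficients are
$\pm x\omega(y)$. Take $\mu\ge b$ so large that all exponents of $S_y$ in $Q_2$
lie strictly between these two. The highest and the lowest $y$-shift of $p$
among the poles of $w$ then give rise to two shifts of $p$ at distance at least
$2\mu$. Each of them is a pole of $(Q_1+Q_2)\bullet w$ unless it divides
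$x\omega(y)$. They involve $y$, and they are too far apart for both to divide
$\omega(y)$. This is a contradiction.

In case (III), let $\Sigma$ be the triangle with vertices $(1,0)$, $(0,1)$,
$(-1,-1)$. The polygon of $Q_1$ is the Minkowski sum of $\mu\Sigma$ and the
vertical segment from $(-1,-b)$ to $(-1,N-b)$. Its vertex coefficients are
$\pm x\omega(y)$. Since $0$ is an interior point of $\Sigma$, we can take
$\mu\ge b$ so large that this polygon contains the polygon of $Q_2$ in its
interior. Then $Q_1+Q_2$ has the same polygon and the same vertex coefficients as
$Q_1$.

Since $p$ involves $y$, we have $\lambda(0,1)\ne0$. Hence one of $\pm\lambda$
attains its maximum on this polygon only at a vertex. By Lemma~\ref{lem:corner},
a shift of $p$ divides $x\omega(y)$, so $p=y-c$ and we may take $\lambda=y$. Now
both $\lambda$ and $-\lambda$ attain their maxima only at vertices, and the
heights of these vertices differ by at least $2\mu$. Applying
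Lemma~\ref{lem:corner} to both, we reach the same contradiction as in case (II).

\smallskip
{\it Step 3: $u$ lies in $\C(x)[y]$.}
It suffices to show that if a function has a pole $p$ involving $y$, then so does
its image under $2+\delta_x$. If $p$ also involves $x$, then the order of $p$
goes up when $x$ is continuous, and an extreme $x$-shift of $p$ survives when $x$
is discrete. If $p=y-c$, then $2+\delta_x$ acts on the leading coefficient of the
expansion at $y=c$. This coefficient lies in $\C(x)$, where $2+\delta_x$ is
injective.

\smallskip
{\it Step 4: $u$ is a polynomial.}
Put $h_r=X^JG\bullet u_r\in\C(x)$ for $r<N$. By Step 1 and
Lemma~\ref{lem:Q}(1), the first $b$ coefficients of $W(h)$ are polynomials. Since
$L\bullet W(h)=0$, all its coefficients are polynomials. For $0\le r<N$, the
coefficient of $y^{[M(N^2+r)]}$ is
\begin{equation}\label{eq:coef}
-\delta_x^N\bullet h_r+
\sum_{\substack{r'\in R,\ j\ge0\\ a_{r'}j+c_{r'}=N^2+r}}\delta_x^j\bullet h_{r'} .
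\end{equation}
In this sum $j<N$, because $a_{r'}\ge N+1$.

Suppose that some $h_r$ has a pole. If $x$ is continuous, choose $r$ and $c$ so
that the pole of $h_r$ at $c$ has the highest order among all poles of all
$h_{r'}$. Then (\ref{eq:coef}) has a pole at $c$. If $x$ is discrete, choose $r$
and a pole $c$ of $h_r$ so that no $h_{r'}$ has a pole at $c-1,c-2,\ldots$. Then
(\ref{eq:coef}) has a pole at $c-N$. Both are impossible. So the $h_r$ are
polynomials, and by Lemma~\ref{lem:one} so are $u_0,\ldots,u_{N-1}$.

If $u$ has degree $d\ge N$ in $y$, then $XZ_0G\bullet u_d$ is a polynomial by
Lemma~\ref{lem:Q}(2). So $u_d$ is a polynomial by Lemma~\ref{lem:one}. Subtracting
$u_dy^{[d]}$ from $u$ keeps $Q\bullet u$ a polynomial, and we conclude by
induction on $d$. This proves (1), and with it Theorem~\ref{th:simulation}.
\end{proof}

The next lemma is Conway's theorem (\cite{Co1}, \cite{Co2}) in the form that we
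need. A set is {\it $\Sigma_1$-complete} if it is recursively enumerable and the
halting problem is many-one reducible to it. Such a set is undecidable.

\begin{lemma}\label{lem:conway}
There is a Collatz map whose set of halting integers is $\Sigma_1$-complete.
\end{lemma}

\begin{proof}
Take a register machine with $\Sigma_1$-complete halting problem \cite{Mi}, in
which no instruction jumps to itself. Assign distinct primes $p_i$ to the states
and $\pi_j$ to the registers. Encode the state $i$ with register contents $m_j$
as $p_i\prod_j\pi_j^{m_j}$.

We form a list of fractions. The instruction ``in state $i$, increment register
$j$ and go to $i'$'' contributes $p_{i'}\pi_j/p_i$. The instruction ``in state
$i$, decrement register $j$ and go to $i'$, or go to $i''$ if the register is
empty'' contributes $p_{i'}/(p_i\pi_j)$ followed by $p_{i''}/p_i$. One step of
the machine replaces $n$ by $\alpha n$, where $\alpha$ is the first fraction in
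the list for which $\alpha n$ is an integer. The machine halts when there is no
such fraction.

Multiply all fractions by a new prime which exceeds their denominators. This does
not affect halting, and it makes every fraction greater than $1$. Let $N$ be a
common denominator. The fraction used at $n$ depends only on the residue $r$ of
$n$ modulo $N$; call it $\alpha_r$ when it exists. Then $a_r=\alpha_rN$ and
$c_r=\alpha_rr$ define the required map.
\end{proof}

From now on, $P$ is the operator (\ref{eq:P}) of this fixed Collatz map, with a
fixed large $\mu$. Put
\[
\mathcal K=\{k\ge0\mid y^{[k]}\in P\bullet\Q[x,y]\},\qquad
E_k=\theta_x^2+(\theta_y-k)^2 .
\]
In case (I), let $A\mapsto A^t$ be the anti-automorphism of $\D$ which exchanges
$x$ with $\delta_x$ and $y$ with $\delta_y$.

\begin{theorem}\label{th:solutions}
In each of the cases {\rm(I)--(III)}, the set $\mathcal K$ is
$\Sigma_1$-complete, and the following conditions are equivalent.
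\begin{enumerate}
\item[(a)] $k\in\mathcal K$.
\item[(b)] $P\bullet u=y^{[k]}$ has a solution in $\C(x,y)$.
\item[(c)] $E_kP\bullet u=0$ has a nonzero solution in $\C(x,y)$.
\item[(d)] $E_kP\bullet u=0$ has a nonzero solution in $\C[x,y]$.
\end{enumerate}
In case {\rm(I)} they are also equivalent to the following.
\begin{enumerate}
\item[(e)] $P^tE_k\bullet F=P^t\bullet y^{[k]}$ has no solution in $\C[[x,y]]$.
\end{enumerate}
\end{theorem}

\begin{proof}
A solution in (b) is a polynomial by Theorem~\ref{th:simulation}(1). Applying a
$\Q$-linear projection $\C\to\Q$ to its coefficients gives a solution over $\Q$.
Thus (a) and (b) are equivalent. The set $\mathcal K$ is recursively enumerable
by definition. For $n\ge NJ$, the number $M(n-J)$ lies in $\mathcal K$ if and only
if $n$ halts. So $\mathcal K$ is $\Sigma_1$-complete by Lemma~\ref{lem:conway}.

We claim that the kernel of $E_k$ on $\C(x,y)$ is $\C y^{[k]}$. Expand a nonzero
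rational function $w$ at $y=\infty$, and then expand its leading coefficient at
$x=\infty$. This defines a leading term $cx^my^n$ with $m,n\in\Z$. For both kinds
of variables, $E_k\bullet w$ equals $(m^2+(n-k)^2)cx^my^n$ plus lower terms. So
every nonzero element of the kernel has $(m,n)=(0,k)$, and the kernel has
dimension at most one. It contains $y^{[k]}$, which proves the claim. Since $P$
is injective, (b) and (c) are equivalent. Clearly (a) implies (d), and (d)
implies (c).

In case (I), the pairing
$\langle F,u\rangle=(u(\delta_x,\delta_y)\bullet F)(0,0)$ identifies $\C[[x,y]]$
with the full linear dual of $\C[x,y]$, and $A^t$ is the transpose of $A$. We
have $(E_kP)^t=P^tE_k$. Hence the equation in (e) is solvable if and only if
$P^t\bullet y^{[k]}$ annihilates the kernel of $E_kP$ on $\C[x,y]$. A nonzero $u$
in this kernel satisfies $P\bullet u=cy^{[k]}$ with $c\ne0$, and then
$\langle P^t\bullet y^{[k]},u\rangle=c/k!\ne0$. So (d) and (e) are equivalent.
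\end{proof}

\begin{theorem}\label{th:main}
In each of the cases {\rm(I)--(III)}, there is a fixed operator $A\in\D$ for
which each of the following problems is undecidable. The input is a nonzero
polynomial $g\in\Q[y]$.
\begin{enumerate}
\item[(1)] Is $g$ exact modulo $\U A$?
\item[(2)] Is $g$ exact modulo $\D A$?
\item[(3)] Does the principal ideal $\U_zAg^{-1}$ have a telescoper?
\end{enumerate}
Moreover, the ideal $\U_zAg^{-1}+\U_z\delta_z$ always has a telescoper, but no
algorithm computes one of minimal order.
\end{theorem}

\begin{proof}
Take $A=P^*$ and $g=y^{[k]}$. By Lemma~\ref{lem:adjoint} and
Theorem~\ref{th:solutions}, each of the three questions has a positive answer if
and only if $k\in\mathcal K$. The last ideal has the telescoper $\delta_z$. By
Lemma~\ref{lem:adjoint}(3), it has a telescoper of order zero if and only if
$k\in\mathcal K$. Since $\mathcal K$ is undecidable, all the assertions follow.
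\end{proof}

\begin{example}\rm
Take $N=2$, $R=\{1\}$ and $\varphi(2j+1)=3j+2$. This is the map
$n\mapsto(3n+1)/2$ on odd numbers, and it halts at the first even number. Here
$M=3$, $J=5$, $b=15$ and
\[
L=(\delta_y^6-\delta_x)(\delta_y^9-\delta_x),
\]
\[
K_0=-1-\frac{Y^6}{6!}\delta_x-\frac{Y^{12}}{12!}\delta_x^2,\qquad
K_1=\frac{Y^6}{6!}-\frac{Y^3}{3!}-\frac{Y^9}{9!}\delta_x .
\]
The number $n=11$ has the orbit $11,17,26$, and it corresponds to the equation
$P\bullet u=y^{[18]}$. In the notation of the proof,
\[
f=e_{11}+e_{17}+e_{26},\qquad h_0=x^{[13]},\qquad h_1=x^{[5]}+x^{[8]} .
\]
The unique rational solution $u$ is the polynomial which satisfies
\[
Q\bullet u=H_{3,2}(h_1)-H_{2,1}(h_1)-H_{2,0}(h_0)+e_{11} .
\]
At $x=0$ the four terms on the right are $e_{17}+e_{26}$, $-e_{11}-e_{17}$,
$-e_{26}$ and $e_{11}$, and they cancel as they should. The highest term of the
right hand side in $y$ is $-xy^{[72]}$. By Lemma~\ref{lem:Q}(2), $u$ has degree
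$59$ in $y$. Thus the degree of the solution records where the orbit ends. For
the map of Lemma~\ref{lem:conway}, no computable function of $k$ bounds this
degree, since such a bound would make $\mathcal K$ decidable by
(\ref{eq:QW}) and Lemma~\ref{lem:Q}(2) on the values $k=M(n-J)$.
\end{example}

\end{document}
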